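# Exact fragmentation threshold of the potential-energy shell of disordered interacting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The potential-energy shell of a Néel quench in the random-field XXZ chain breaks into fragments as the disorder $W$ grows. Numerical work has suggested that the fragmentation scale drifts like $\ln L$ and extrapolates to $W_{\rm frag}\approx5$. We solve this connectivity problem for large system size $L$. At every fixed $W>0$ the Néel fragment fills almost the whole shell, so there is no finite $W_{\rm frag}$. Fragmentation begins at $W_c(L)=\frac12(\alpha t\sqrt{L-1}+V)$, where $t$ is the hopping, $V$ the interaction and $\alpha$ the shell parameter. The transition window has width of order one, and we derive its scaling function. Beyond the window we obtain the entropy and the imbalance of the Néel fragment. These results show that the turn-around of the finite-size flow persists to arbitrarily strong disorder, on the scale $L\propto W^2$.

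*Introduction:* Slow relaxation of disordered interacting fermions is often studied through the geometry of Fock space, in the hope of understanding many-body localization (MBL). Modak, Narayanan, Evers and Bera [1] associated with a quench its *potential-energy shell*: the basis states whose energy lies within the energy uncertainty of the initial state.

Their numerics for $L\le28$ showed two effects. (i) The shell fragments at a disorder strength that drifts with $L$, apparently like $\ln L$. (ii) At intermediate disorder the flow with $L$ first points towards fragmentation and then turns around. They left open whether the drift is bounded, and proposed a heuristic scenario in which the turn-around ends at $L_*\approx93$ and $W_{\rm frag}\approx5$. Later work takes up this picture [2].

In this work we settle the question with proofs. The model is the open chain

$$
\hat H=-\frac t2\sum_{x=1}^{L-1}(\hat c_x^\dagger\hat c_{x+1}+{\rm h.c.})+E(\hat n),
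$$

$$
E(n)=\sum_{x=1}^L\epsilon_x(n_x-\tfrac12)+V\sum_{x=1}^{L-1}(n_x-\tfrac12)(n_{x+1}-\tfrac12).\tag{1}
$$

Here $L$ is even, $t>0$, $V\ge0$, and the $\epsilon_x$ are independent and uniform on $[-W,W]$. Ref. [1] takes $V=t$.

*Method:* We fix $t,V,\alpha$ and arbitrary $W_0,K>0$, and let $L\to\infty$ with

$$
W_0\le W\le K\sqrt L.\tag{2}
$$

Positive constants $c,C$ depend only on the fixed parameters and may change from line to line. An overline denotes the disorder average. "With high probability" (whp) means with disorder probability tending to one, uniformly in (2). Complete proofs are in the Supplemental Material.

*Potential-energy shell and walls:* The Néel state $n^0=1010\ldots$ has energy $E_{\rm in}=E(n^0)$ and energy uncertainty $\frac t2\sqrt{L-1}$. The shell of Ref. [1] is

$$
\mathcal S=\Big\{n:\ \sum_xn_x=\tfrac L2,\ |E(n)-E_{\rm in}|\le\Lambda\Big\},\qquad \Lambda=a\sqrt{L-1},\quad a=\frac{\alpha t}2 .
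$$

Two states are linked if they differ by one nearest-neighbor hop. The fragments are the connected components of $\mathcal S$, and $\mathcal C$ is the one containing $n^0$. We study

$$
R=N_{\rm csh}/N_{\rm sh},\qquad N_{\rm csh}=|\mathcal C|,\quad N_{\rm sh}=|\mathcal S|.
$$

Put $\delta_x=\epsilon_{x+1}-\epsilon_x$ and $n_0=n_{L+1}=\frac12$. A hop from $x$ to $x+1$ changes the energy by

$$
\Delta E=\delta_x+V(n_{x+2}-n_{x-1}).\tag{3}
$$

We call a bond a *wall* if $|\delta_x|>2\Lambda+V$. No path in $\mathcal S$ moves a particle across a wall. A given bond is a wall with probability

$$
p=\Big(1-\frac{W_c}W\Big)_+^2,\qquad W_c=\Lambda+\frac V2,\tag{4}
$$

where $y_+=\max(y,0)$. Let $Z$ be the number of walls.

*Connectivity fluctuations and the threshold:* Walls are an evident obstruction. Our main result is that, asymptotically, they are the only one.

**Theorem 1.** The following hold in the range (2).

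(i) With high probability, $Z=0$ implies $R\ge1-\exp(-cL^{3/4})$.

(ii) For every $\kappa>0$ there is $C_\kappa$ such that, for large $L$ and with probability at least $1-\kappa$, $Z\ge1$ implies $R\le C_\kappa L^{-1/2}$.

(iii) Uniformly in $W$,

$$
\overline R=F+o(1),\qquad {\rm var}\,R=F(1-F)+o(1),\qquad F=\exp\Big[-\frac{(W-W_c)_+^2}{a^2}\Big].\tag{5}
$$

In particular, $R\to1$ in probability at every fixed $W>0$.

Part (i) has to overcome two difficulties. At fixed $W$ the shell can be an exponentially small part of Fock space. Near $W_c$, a single hop can require the full width of the shell. The proof uses a positive density of bonds as a reservoir of two-level systems. Before each difficult hop, the reservoir moves the total energy to the appropriate edge of the shell, with accuracy $o(1)$.

*Mass and imbalance of the fragment:* Now let $W/\Lambda\to w\in(1,\infty)$, so that walls have positive density. Take independent uniform variables $u_i\in[0,1]$ and define

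$$
q_k=\Pr\big(|u_{i+1}-u_i|\le1/w\ \text{ for }1\le i<k\big),\qquad \rho_k=q_k-2q_{k+1}+q_{k+2},
$$

with $q_0=q_1=1$. Thus $\rho_k$ is the limiting density of $k$-site segments between consecutive walls. Let $I_{\mathcal C}$ be the uniform average over $\mathcal C$ of the imbalance $\frac2L\sum_x(-1)^{x+1}n_x$.

**Theorem 2.** In probability and in mean,

$$
-\frac{\ln R}L\to s(w)=\sum_{k\ge1}\rho_k\ln\frac{2^k}{\binom k{\lfloor k/2\rfloor}},\qquad I_{\mathcal C}\to I(w)=\sum_{k\ \rm odd}\frac{\rho_k}k.\tag{6}
$$

Write $\eta=1-1/w$. For $1<w\le2$,

$$
\sum_{k\ge0}q_kz^k=\frac1{2(\sec\eta z-\tan\eta z)-1-(1-2\eta)z}.\tag{7}
$$

As $w\downarrow1$,

$$
s=\eta^2\ln(1/\eta)+O(\eta^2),\qquad I=\tfrac23\eta^3+O\big(\eta^4\ln(1/\eta)\big).\tag{8}
$$

*Flow with system size:* Ref. [1] locates fragmentation at the maximum of ${\rm var}\,R$. By (5), with any $K>a$, the height of this maximum tends to $1/4$ and its position is

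$$
W_{\rm var}(L)=\frac{\alpha t}2\Big(\sqrt{L-1}+\sqrt{\ln2}\Big)+\frac V2+o(1).\tag{9}
$$

The variance therefore approaches the bound $1/4$, as anticipated in Ref. [1], but this does not stop the drift.

To follow the turn-around, let $W\to\infty$ with $a^2L/W^2\to\theta$. For $0<\theta<1$, Theorem 2 gives

$$
\frac{a^2}{W^2}\,\overline{\ln R}\to-\theta\,s(\theta^{-1/2}).\tag{10}
$$

The right side is strictly negative. It vanishes as $\theta\to0$ because $s\le\ln2$, and as $\theta\to1$ by (8). For $\theta>1$, Theorem 1 gives $R\to1$. So at every large $W$, the typical $R$ first falls to $e^{-\Theta(W^2)}$ as $L$ grows, and then returns to one at $L\simeq(W/a)^2$.

Ref. [1] quotes $\alpha=1/2$ in its main text, but its supplement assigns $L_*\approx93$ to $\alpha=1$. For $\alpha=t=V=1$, Eq. (4) gives $W_c(24)\approx2.9$. This is close to $W\approx3$, below which the reported variance nearly vanishes at that size. The comparison is only indicative, since our theorems are asymptotic.

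*Conclusion:*

(a) The shell has no fragmented phase at fixed disorder. Equation (9) replaces both the logarithmic drift and the estimate $W_{\rm frag}\approx5$.

(b) In the transition window, $R$ becomes a variable with values $0$ and $1$ only. Its value is decided by the largest field difference between neighboring sites.

(c) A fragmented phase exists in the scaling variable $W/\sqrt L$, with entropy deficit and imbalance given by (6).

(d) These statements concern the shell graph, which omits tunneling and interference. They do not decide whether MBL exists.

---

# Supplemental Material

## S1. Relation to earlier work

(i) Roy, Chalker and Logan [3,4] studied Fock-space percolation with a condition on the energy difference across each link. Our walls are the analogue of their never-flippable bonds, and Ref. [4] contains the analogue of (4). There it is an upper bound on the critical disorder, and the transition is attributed to domains that freeze earlier. For the shell, whether a hop is allowed depends on the whole configuration, and we prove that the wall bound is attained.

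(ii) Ref. [2] estimates the shell threshold of the quantum random energy model by site percolation. That argument needs independent Fock-space energies and does not apply to (1).

(iii) Our reservoir resembles Creutz's demon [5], but is part of the chain itself. Morris and Sinclair [6] used balanced orderings of moves to construct paths between knapsack solutions. Lemma 3 is the usual moving-particle construction for exclusion processes.

(iv) Besides textbook probability, we use four published results.

- *Steinitz lemma* [7]. Vectors in $\mathbb R^d$ of norm at most $B$ and with sum zero can be ordered so that all partial sums have norm at most $dB$.
- *Vertex isoperimetry* [8]. If $A\subset\{0,1\}^M$ has relative size in $[\kappa,1-\kappa]$, then at least $c_\kappa2^M/\sqrt M$ vertices outside $A$ have a neighbor in $A$.
- *Poisson approximation* [9]. Let $Z=\sum_xY_x$, where each indicator $Y_x$ is independent of $(Y_y)_{|y-x|>1}$. Then
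$$|\Pr(Z=0)-e^{-\overline Z}|\le\sum_{|x-y|\le1}\overline{Y_x}\;\overline{Y_y}+\sum_{|x-y|=1}\overline{Y_xY_y}.$$
- *Zigzag volume* [10]. For $j\ge2$, the set $\{y\in\mathbb R_+^j:y_i+y_{i+1}\le1\}$ has volume $A_j/j!$, where $\sum_jA_jz^j/j!=\sec z+\tan z$.

## S2. The reservoir

Throughout, $L$ is large. We set

$$
\ell=L^{3/4},\qquad\xi=L^{-1/8},\qquad b=\tfrac18\min(W,\Lambda),\qquad r=\lceil V/b\rceil+1.
$$

By (2), $b\ge cW$, $r\le C$, $V\le CW$ and $\Lambda\le CW\sqrt L$. Changing one occupation changes $E$ by at most $CW$.

A bond is *easy* if $|\delta_x|\le2\Lambda-V-\xi$, and *hard* otherwise. Every hop across an easy bond has $|\Delta E|\le2\Lambda-\xi$.

### A. Sinks, switches and pairs

Starting at site 2, divide the chain into cells of $2r+2$ sites. On each cell the Néel state reads $0(10)^r1$. We call the $r$ groups "10" its dimers. Group the cells into $O(L^{1/4})$ consecutive *blocks* of length between $\ell$ and $2\ell$. Leftover sites join the end blocks.

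A cell is a *sink* if each of its dimers has $\delta_x\in[-2b,-b]$. To *discharge* a sink, turn its dimers from 10 to 01, from left to right. By (3), the first hop costs $\delta_x+V$ and each later hop costs only its own $\delta_x$. The total change is at most $V-rb\le-b$. All partial changes lie in $[-2rb,V]\subset[-\Lambda,V]$.

If the first dimer of a cell has $\delta_x\in[b,2b]$, the first four sites of the cell form a *switch*. The switch is *low* if it reads 0101, *high* if it reads 0011, and *active* in either case. One hop flips it from low to high, at the cost

$$
g=\delta_x+V\in[b,2b+V]\subset[b,\Lambda/2].
$$

Neither operation changes the outer sites of the sink or switch. Hence the energy changes of different sinks and switches add. Both operations use only easy bonds.

A *pair* consists of two switches in one block whose values of $g$ differ by an amount in $[\xi/6,\xi]$. A pair is low, or high, if both its switches are.

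With high probability every block contains at least $c\ell$ sinks and at least $c\ell$ disjoint pairs. For sinks this follows from Chernoff's bound, since cells are independent and each is a sink with probability at least $c$.

For pairs, split $[b,2b]$ into equal bins of width $h\in[\xi/6,\xi/3]$. The number of switches of a given block with $\delta_x$ in a given bin is binomial, with mean at least $c\ell h/W\ge cL^{1/8}$. By Chernoff's bound and a union bound, whp all these numbers exceed half their means. Divide the bins into consecutive groups of four, and in each group match switches of the first bin with switches of the third. Matched values differ by between $h$ and $3h$. There are at least $cW/h$ groups, so we obtain $c\ell$ pairs.

We keep exactly $2J$ pairs in each block, where $J=\lfloor c_1\ell\rfloor$ and $c_1$ is a small constant. From now on, "switch" means a member of a kept pair. All statements involving switches refer to the event just described.

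**Lemma 1 (preparation).** For any chosen set of blocks, $\mathcal C$ contains a state with $J$ low and $J$ high pairs in each chosen block, which equals $n^0$ on all other blocks.

*Proof.* Start from $n^0$, where all pairs are low, and treat the chosen blocks in turn. In each we must raise $2J$ switches. If $E\le E_{\rm in}$, raise the next one. Otherwise discharge an unused sink of that block.

Between operations, $E-E_{\rm in}\in[-\Lambda,\Lambda/2]$. During a discharge it lies in $[-\Lambda,\Lambda/2+V]$. So the path stays in $\mathcal S$.

Each discharge lowers $E$ by at least $b$. A block therefore uses at most $[2J(2b+V)+2\Lambda]/b\le Cc_1\ell+C\sqrt L$ sinks. For small $c_1$ the sinks do not run out. ∎

### B. Lifting paths into the shell

For a half-filled state $v$, let $[v]$ be the set of states obtained by flipping any of its active switches. These sets are hypercubes, and they partition Fock space.

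We call $v$ *buffered* if it has at least $L^{0.95}$ low pairs, at least $L^{0.95}$ high pairs, and $|E(v)-E_{\rm in}|\le WL^{0.9}$. A buffered state need not lie in $\mathcal S$.

**Lemma 2 (lifting).** Let $v_0,\dots,v_T$ be buffered states. Suppose consecutive ones differ by a hop with $|\Delta E|\le2\Lambda-\xi$. Then all the sets $[v_i]\cap\mathcal S$ lie in one fragment.

*Proof.* We first show that each $[v]\cap\mathcal S$ is connected. Two of its states differ by a set of flips, each changing $E$ by at most $\Lambda/2$. While both raising and lowering flips remain, perform a raising flip if $E\le E_{\rm in}$ and a lowering flip otherwise. This keeps the state in $\mathcal S$. Once only one kind remains, $E$ moves monotonically to its final value, and again stays in the window.

It remains to link $[v]\cap\mathcal S$ to $[v']\cap\mathcal S$ for consecutive states $v,v'$. Since $|\Delta E|\le2\Lambda-\xi$, there is an interval $[e,e+\xi]$ that lies in the energy window both before and after a shift by $\Delta E$. The sites $x-1,\dots,x+2$ involved in (3) meet at most two switches. Leave their pairs untouched, and modify $v$ within $[v]$ as follows.

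1. Reserve $\lceil6\Lambda/\xi\rceil=O(L^{5/8})$ low pairs. In each, raise the switch with smaller $g$. Now $|E-E_{\rm in}|\le2WL^{0.9}$.
2. The remaining pairs can move $E$ monotonically in either direction by at least $bL^{0.95}\gg WL^{0.9}$, in steps of at most $\Lambda/2$. Use them to reach $E\in[e-\Lambda,e]$.
3. In the reserved pairs, one after another, interchange which switch is high. Each interchange raises $E$ by an amount in $[\xi/6,\xi]$, and the total available is at least $\Lambda$. Stop as soon as $E\ge e$.

We have found $u\in[v]$ with $E(u)\in[e,e+\xi]$. The hop acts on $u$ with the same $\Delta E$ as on $v$, and produces a state of $[v']$. Both states lie in $\mathcal S$. ∎

**Lemma 3 (relay).** Suppose two states have equal particle number, agree outside an interval, and differ on $D$ sites. Then they are joined by hops inside that interval, through states that differ from the first on at most $D+4$ sites.

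*Proof.* Perform $D/2$ transfers of a particle from a site $x$ to an empty site $y$, say with $x<y$. Let $x=x_0<\dots<x_j<y$ be the occupied sites in $[x,y)$. Slide the particle at $x_j$ to $y$, then the one at $x_{j-1}$ to $x_j$, and so on. At each moment, at most four sites differ from their values at the start of the transfer. ∎

## S3. Samples without walls: proof of Theorem 1(i)

Call $n\in\{0,1\}^L$ *good* if every block has at least $\ell/\ln L$ low pairs and at least $\ell/\ln L$ high pairs. We show that almost all shell states are good, and that without walls all good shell states lie in $\mathcal C$.

### A. Almost all shell states are good

Let $N(n)=\sum_xn_x$ and

$$
\Phi(\beta,\gamma)=\ln\sum_{n\in\{0,1\}^L}\exp\Big[\beta\,\frac{E(n)-E_{\rm in}}W+\gamma\Big(N(n)-\frac L2\Big)\Big].
$$

Raising all switches of $n^0$ gives a half-filled state with $E-E_{\rm in}\ge cWL$. Discharging all its sinks gives one with $E-E_{\rm in}\le-cWL$. Hence $\Phi\ge c|\beta|L$. The full and empty states give $\Phi\ge|\gamma|L/2-C|\beta|L$. Since $\Phi(0,0)=L\ln2$, the minimum of $\Phi$ is attained at a point with $|\beta|,|\gamma|\le C$.

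Let $\mu$ be the Gibbs measure at that point. By stationarity, the means of $E$ and $N$ under $\mu$ are $E_{\rm in}$ and $L/2$.

The measure $\mu$ is a nearest-neighbor Ising chain with bounded fields and couplings. It is therefore a Markov chain whose transition probabilities are all at least $c$. Its correlations decay exponentially, so $N$ and $E/W$ have variance at most $CL$.

Given all other sites, a pair is low with probability at least $c$, and likewise high. Comparison with a binomial variable in each block gives

$$
\mu(\text{not good})\le e^{-c\ell}.\tag{S1}
$$

By Chebyshev's inequality, with $\mu$-probability at least $1/2$ a state is good and satisfies $|N-L/2|\le C\sqrt L$ and $|E-E_{\rm in}|\le CW\sqrt L$. We map each such state into $\mathcal S$. First change $O(\sqrt L)$ sites to reach half filling. Then flip $O(\sqrt L)$ switches in the direction of $E_{\rm in}$. The steps lie in $[b,\Lambda/2]$, so they reach the window and cannot jump over it.

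This map changes $O(\sqrt L)$ sites. It therefore changes weights by a factor of at most $e^{C\sqrt L}$, and each image has at most $e^{C\sqrt L\ln L}$ preimages. Thus

$$
\mu(\mathcal S)\ge e^{-C\sqrt L\ln L}.
$$

On $\mathcal S$, the weights of $\mu$ vary by a factor of at most $e^{2|\beta|\Lambda/W}\le e^{C\sqrt L}$. With (S1) we obtain

$$
\frac{|\{n\in\mathcal S:\ n\text{ not good}\}|}{N_{\rm sh}}\le e^{C\sqrt L}\,\frac{\mu(\text{not good})}{\mu(\mathcal S)}\le e^{-cL^{3/4}}.\tag{S2}
$$

### B. Hard bonds are isolated

Put $\lambda=\overline Z=(L-1)p$. Bonds without a common site are independent, so ${\rm var}\,Z\le3\lambda$. If $W>W_c+\ln L$, then $\lambda\ge c\ln^2L$ and

$$
\Pr(Z=0)\le3/\lambda\to0.\tag{S3}
$$

We may therefore assume $W\le W_c+\ln L$.

A bond is hard with probability $\zeta^2$, where

$$
\zeta=\Big(1-\frac{2\Lambda-V-\xi}{2W}\Big)_+\le\frac{C\ln L}{\sqrt L}.
$$

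Two adjacent bonds are both hard with probability at most $2\zeta^3$. So the probability that some hard bond lies within distance $L^{7/8}$ of another one, or of an end of the chain, is at most

$$
C(L\zeta^3+L^{15/8}\zeta^4+L^{7/8}\zeta^2)\to0.
$$

Also, $\zeta>0$ requires $W\ge c\sqrt L$. The expected number of bonds with $2\Lambda+V-\xi<|\delta_x|\le2\Lambda+V$ is therefore at most $L\zeta\xi/W\le C\xi\ln L\to0$.

Consequently the following holds whp. If $Z=0$, then every hard bond satisfies $|\delta_x|\le2\Lambda+V-\xi$ and has a stretch of $\lfloor L^{7/8}\rfloor$ sites on each side joined by easy bonds.

### C. Good shell states lie in the Néel fragment

Assume $Z=0$ and the event of part B. Let $n\in\mathcal S$ be good. Let $n^1\in\mathcal C$ be the good state obtained from Lemma 1 with all blocks chosen.

For each block, form a vector in $\mathbb R^2$ from the differences between $n$ and $n^1$ in its particle number and in its internal energy divided by $W$. These vectors have norm at most $C\ell$. Their sum has norm at most $C\sqrt L$, because both states are in $\mathcal S$ and the bonds between blocks contribute only $O(VL^{1/4})$ to the energy. Subtract their mean and apply the Steinitz lemma. This orders the blocks so that all partial sums have norm at most $C\ell$.

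Replace $n^1$ by $n$ one block at a time, in this order. Each resulting *hybrid* is good and satisfies

$$
|N-L/2|\le C\ell,\qquad|E-E_{\rm in}|\le CW\ell.
$$

Change at most $C\ell$ sites of each intermediate hybrid to make it half-filled. Join consecutive states by Lemma 3. This gives a path of hops from $n^1$ to $n$ on which every state differs from some hybrid on at most $C\ell$ sites.

Some of these hops may cross a hard bond $(x,x+1)$. In a hybrid, each of the two adjacent easy stretches contains at least $cL^{7/8}/\ln L\gg\ell$ particles, and as many holes. So the current state also has many particles and holes in each stretch. Replace the hop by the following detour.

1. Use at most one relay on each side to arrange $n_{x+2}-n_{x-1}=-{\rm sgn}\,\delta_x$. These relays cross only easy bonds and do not touch $x$ or $x+1$.
2. Perform the hop. By (3), it has $|\Delta E|=|\delta_x|-V\le2\Lambda-\xi$.
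3. Undo the relays.

Every hop of the new path has $|\Delta E|\le2\Lambda-\xi$. Every state on it is still within $C\ell$ sites of a hybrid. Such a state has at least $cL/\ln L-C\ell$ low pairs, as many high pairs, and $|E-E_{\rm in}|\le CWL^{3/4}$. It is therefore buffered.

Lemma 2 now gives $n\in\mathcal C$. Together with (S2), this proves Theorem 1(i). ∎

## S4. Samples with walls: proof of Theorem 1(ii) and (iii)

Walls require $W>W_c$. In parts A and B we assume this, so that $W$ and $\Lambda$ are both of order $\sqrt L$.

### A. Mass of the shell

We claim that, for large $L$ and with probability at least $1-\kappa$,

$$
N_{\rm sh}\ge c_\kappa2^L/L.\tag{S4}
$$

The interaction energy of any state is at most $VL/4\le CW\sqrt L$ in modulus. Hence $\overline{E_{\rm in}^2}\le CW^2L$, and $|E_{\rm in}|\le C_\kappa W\sqrt L$ with probability at least $1-\kappa/2$.

Let $\nu$ be the uniform measure on half-filled states. The covariance matrix of the occupations has norm at most $1/2$, so the $\nu$-mean of $E^2$ is at most $CW^2L$. By Jensen's inequality, the same bound holds for $E_{[v]}^2$, where $E_{[v]}$ is the average of $E$ over the cube $[v]$.

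The measure $\nu$ is at most $C\sqrt L$ times the uniform measure on $\{0,1\}^L$. So, with $\nu$-probability $1-o(1)$, the number $M$ of active switches is at least $cL$. It follows that at least half of Fock space is covered by cubes with

$$
M\ge cL,\qquad|E_{[v]}-E_{\rm in}|\le C_\kappa W\sqrt L.
$$

On such a cube, $E=E_{[v]}+\frac12\sum_{i=1}^M\pm g_i$, with independent signs and $cW\le g_i\le CW$. By the Berry–Esseen theorem, the set $A=\{E<E_{\rm in}-\Lambda\}$ has relative size in $[c_\kappa,1-c_\kappa]$.

Every vertex outside $A$ with a neighbor in $A$ belongs to $\mathcal S$, since $g_i\le\Lambda/2$. By vertex isoperimetry, $\mathcal S$ contains at least a fraction $c_\kappa/\sqrt L$ of the cube. Summing over cubes and using $\binom L{L/2}\ge c2^L/\sqrt L$ proves (S4).

### B. Mass of the fragment

Let $\mathcal S_x$ be the set of shell states with the Néel particle number on $[1,x]$. If bond $x$ is a wall, then $\mathcal C\subset\mathcal S_x$. Thus

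$$
ZN_{\rm csh}\le\sum_x\mathbf 1\{x\text{ is a wall}\}\,|\mathcal S_x|.
$$

At most $2^L/\sqrt{x(L-x)}$ half-filled states have the prescribed number on $[1,x]$. Suppose one of them, $n$, differs from $n^0$ on at least $L/4$ sites. Given $\epsilon_x$ and $\epsilon_{x+1}$, the difference $E(n)-E_{\rm in}$ is a constant plus a sum of at least $L/4-2$ independent uniform variables. Its density is at most $C/(W\sqrt L)$. So $n\in\mathcal S$ with conditional probability at most $C/\sqrt L$.

At most $2^{0.9L}$ states differ from $n^0$ on fewer than $L/4$ sites. Since $\sum_x[x(L-x)]^{-1/2}\le C$, we obtain

$$
\overline{ZN_{\rm csh}}\le C\lambda\,2^LL^{-3/2}.\tag{S5}
$$

If $\lambda\ge12/\kappa$, Chebyshev's inequality gives $Z\ge\lambda/2$ with probability at least $1-\kappa$. If $\lambda<12/\kappa$, then $Z\ge1$ implies $Z\ge\kappa\lambda/12$. Apply Markov's inequality to (S5). Outside an event of probability $2\kappa$, $Z\ge1$ then implies $N_{\rm csh}\le C_\kappa2^LL^{-3/2}$. Dividing by (S4) and replacing $\kappa$ by $\kappa/3$ proves (ii).

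### C. The scaling function

By (i) and (ii), $R-\mathbf 1\{Z=0\}\to0$ in probability, uniformly in (2). Since $0\le R\le1$, it suffices to show that $\Pr(Z=0)=F+o(1)$.

For $W\le W_c$, both $\Pr(Z=0)$ and $F$ equal one. For $W>W_c+\ln L$, both tend to zero, by (S3).

In between, $p\le C\ln^2L/L$, and two adjacent bonds are both walls with probability at most $2p^{3/2}$. Poisson approximation gives

$$
|\Pr(Z=0)-e^{-\lambda}|\le CLp^{3/2}\to0.
$$

In the same range,

$$
\lambda=\frac{(W-W_c)^2}{a^2}\,\frac{\Lambda^2}{W^2}=\frac{(W-W_c)^2}{a^2}+O\Big(\frac{\ln^3L}{\sqrt L}\Big).
$$

This proves (iii). ∎

## S5. The fragmented phase: proof of Theorem 2

Constants may now depend on $w$. Both $L^{-1}\ln R$ and $I_{\mathcal C}$ are bounded, so it suffices to prove convergence in probability.

### A. Upper bound on the fragment

Cut the chain at all walls. Let $\Omega$ be the set of states with the Néel particle number in every resulting segment. Define $\Omega'$ in the same way by cutting at all hard bonds. Then $\mathcal C\subset\Omega$.

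Both cutting thresholds, divided by $2W$, tend to $1/w$. Cuts have finite-range dependence and positive density. In both cases, therefore, the number of $k$-site segments divided by $L$ tends to $\rho_k$. Segment lengths have uniformly exponential tails, and whp all are at most $C\ln L$.

A $k$-site segment has $\binom k{\lfloor k/2\rfloor}$ allowed configurations, and $\sum_kk\rho_k=1$. Hence

$$
L^{-1}\ln|\Omega|\to\ln2-s(w),\qquad L^{-1}\ln|\Omega'|\to\ln2-s(w).\tag{S6}
$$

### B. Matching lower bound

Choose $n$ uniformly from $\Omega'$ as follows. Attach independent continuous labels to the sites, and in each segment place the particles on the sites with the smallest labels. Put $X_x=\epsilon_x(n_x-n_x^0)$, and average over both fields and labels.

The map $\epsilon\mapsto-\epsilon$ preserves the cuts, so $X_x$ has mean zero. Except with probability $Ce^{-cd}$, it is determined by the fields and labels within distance $d$ of $x$. Therefore

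$$
|{\rm cov}(X_x,X_y)|\le CW^2e^{-c|x-y|},
$$

and every partial sum has variance at most $CW^2L$.

At each of the $O(L^{1/4})$ block ends, the partial sum exceeds $W\ell$ in modulus with probability at most $CL^{-1/2}$. Within a block it changes by at most $2W\ell$. By a union bound and Markov's inequality, whp at least half of the states in $\Omega'$ satisfy

$$
\max_y\Big|\sum_{x\le y}X_x\Big|\le3W\ell.\tag{S7}
$$

Apply Lemma 1 to the last $\lceil L^{0.22}\rceil$ blocks only. This region has $O(L^{0.97})$ sites. It now holds at least $cL^{0.97}$ low pairs and as many high pairs. Let $y_*$ be the last cut before it.

Given $n$ satisfying (S7), rewrite the segments of $[1,y_*]$ from $n^0$ to $n$, from left to right. Use only hops inside the segments, all of which cross easy bonds. Along the way the field energy changes by at most $3W\ell+CW\ln L$, and the interaction energy by at most $VL\le CW\sqrt L$. The prepared region is untouched, so every state on the path is buffered.

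At the end, flip switches of the prepared region in the direction of $E_{\rm in}$ until the state lies in $\mathcal S$. By Lemma 2, this state belongs to $\mathcal C$. It agrees with $n$ on $[1,y_*]$. Hence whp

$$
\tfrac12\,2^{-CL^{0.97}}|\Omega'|\le N_{\rm csh}\le|\Omega|.\tag{S8}
$$

By (S4), $L^{-1}\ln N_{\rm sh}\to\ln2$. With (S6) and (S8), this proves the first limit in (6).

### C. Imbalance

Write the imbalance as $\frac2L\sum_x(-1)^{x+1}(n_x-\frac12)$. Under the uniform measure on $\Omega$, the segments are independent.

A segment of even length contributes zero on average. In a segment of odd length $k$, the mean of $n_x-\frac12$ is $\pm1/(2k)$, and the sum of $(-1)^{x+1}$ is $\pm1$ with the same sign. Its mean contribution is $1/(kL)$. The mean imbalance on $\Omega$ therefore tends to $I(w)$.

Let $k_j$ be the segment lengths, so that $\sum_jk_j^2=O(L)$ in probability. By Hoeffding's inequality, the states whose imbalance deviates from the mean by a fixed amount form an exponentially small fraction of $\Omega$. By (S6) and (S8), $\mathcal C$ is a fraction $e^{-o(L)}$ of $\Omega$. The deviating states are thus negligible in $\mathcal C$ as well, and $I_{\mathcal C}\to I(w)$.

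### D. Generating function and critical behavior

Let $\eta\le1/2$ and $j\ge2$. If all bonds among $j$ consecutive sites are cut, the $u_i$ lie alternately below $\eta$ and above $1-\eta$. There are two such patterns. In either pattern, let $y_i$ be the distance of $u_i$ from the nearer end of $[0,1]$. The cut conditions read $y_i+y_{i+1}<\eta$. By the zigzag volume formula, the event has probability $2A_j\eta^j/j!$.

Expand $q_k$ by inclusion–exclusion over sets of cut bonds. Distinct runs of bonds involve disjoint sites and are independent. This gives

$$
\sum_kq_kz^k=\Big[1-z+2\sum_{j\ge2}\frac{A_j(-\eta z)^j}{j!}\Big]^{-1},
$$

which is (7).

Finally, write $p=\eta^2$ for the limiting wall density. We have

$$
\sum_k\rho_k=p,\qquad\sum_kk\rho_k=1,\qquad\rho_1=\tfrac23\eta^3,\qquad\rho_k\le p^2\quad(k\ge2).
$$

The last bound holds because the two cuts bounding such a segment are independent. Splitting the sum at $k=1/p$ gives

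$$
\sum_{k\ge3}\rho_k/k\le p^2\ln(1/p)+p^2,
$$

which proves the expansion of $I$.

By Stirling's formula, $s=\frac12\sum_k\rho_k\ln k+O(p)$. Jensen's inequality gives $\sum_k\rho_k\ln(pk)\le0$. In the other direction,

$$
\sum_k\rho_k\ln(pk)\ge-\rho_1\ln\frac1p-p^2\sum_{k\le1/p}\ln\frac1{pk}\ge-Cp.
$$

Thus $s=\frac12p\ln(1/p)+O(p)$, which completes the proof of (8). ∎
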